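\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}

\begin{document}

\title[Slater determinants by a change of basis]
{Slater Determinants of Orthogonal Polynomials by One Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Xu expressed the symmetrized Slater determinant of orthogonal
polynomials as a Hankel determinant in two ways. Both identities are proved
here by writing a single matrix first in the basis of orthogonal polynomials
and then in a Newton basis. The proof needs no multiple integral, induction or
identity between minors, and it covers repeated points without a passage to
the limit.
\end{abstract}

\maketitle

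\section{Introduction}

A sequence of functions $f=\{f_k\}$ and real numbers $t_1,\ldots,t_m$ give rise
to the Slater determinant
$$
 S_{n,m}(f;t_1,\ldots,t_m):=\det\left[f_{n+j-1}(t_i)\right]_{i,j=1}^m
$$
and to its symmetrized version
$$
 W_{n,m}(f;t_1,\ldots,t_m):=\frac{S_{n,m}(f;t_1,\ldots,t_m)}{V(t_1,\ldots,t_m)},
 \qquad V(t_1,\ldots,t_m):=\prod_{i<j}(t_j-t_i).
$$
If the $f_k$ are polynomials, then so is $W_{n,m}$, which is therefore also
defined where points coincide. In this note $f$ is always a sequence of
orthogonal polynomials, and we drop it from the notation.

Fix a positive Borel measure $d\mu$ on $\RR$ with infinite support and finite
moments $\mu_k=\int s^k\,d\mu(s)$. The matrices $M_k:=[\mu_{i+j}]_{i,j=0}^k$ are
positive definite, and we put $\det M_{-1}:=1$. The orthogonal polynomials are
normalized by
$$
 p_k(s):=\det\begin{bmatrix}
  \mu_0&\mu_1&\cdots&\mu_k\\
  \vdots&\vdots&&\vdots\\
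  \mu_{k-1}&\mu_k&\cdots&\mu_{2k-1}\\
  1&s&\cdots&s^k\end{bmatrix},\qquad k=0,1,2,\ldots.
$$
Thus $p_k$ has leading coefficient $\det M_{k-1}$, and for every $x\in\RR$
\begin{equation}\label{eq:orth}
 \int_\RR (s-x)^i p_k(s)\,d\mu(s)=
 \begin{cases}0,&0\le i<k,\\ \det M_k,& i=k.\end{cases}
\end{equation}
For $x=0$ this is seen by multiplying the last row by $s^i$ and integrating, and
for other $x$ by expanding $(s-x)^i$. Nothing else about $p_k$ will be needed.
Following \cite{DX}, we set
\begin{align*}
 q_k(t_1,\ldots,t_m;x)&:=\int_\RR (s-x)^k(s-t_1)\cdots(s-t_m)\,d\mu(s),\\
 r_k(t_1,\ldots,t_m)&:=\int_\RR s^k(s-t_1)\cdots(s-t_m)\,d\mu(s),
\end{align*}
and write $q_k(x)=\int(s-x)^k\,d\mu(s)$ when $m=0$.

The main theorem of Dimitrov and Xu \cite{DX} says that $W_{n,m}$ is an explicit
multiple of a Hankel determinant of the $q_k$, and also of the $r_k$. They prove
it by induction on $m$, using Christoffel's formula, multiple integrals and a
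truncation of the measure. The case of equal points goes back to Karlin and
Szeg\H{o} \cite{KS} for classical weights and to Leclerc \cite{Lec} in general.
Leclerc's proof, and its extension by Dur\'an \cite{Dur}, rest on Turnbull's
identity between minors. In the form of a multiple integral, the identity with
the $r_k$ is due to Br\'ezin and Hikami \cite{BH}; see also \cite{BDS,LT}.
Krattenthaler \cite{Kra} traces its history and presents four proofs: by
condensation, by classical formulas for orthogonal polynomials, by a vanishing
argument of Elouafi, and by the method of \cite{BH}.

The last of these is the most direct. It turns the Hankel determinant into an
$n$-fold integral by Heine's formula, recognizes the integrand as a product of
Vandermonde determinants of orders $n$ and $n+m$, rewrites both in terms of the
$p_k$ by a triangular change of basis, and then expands and integrates. Further
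steps are needed for the $q_k$ and for determinants with derivatives.

Our purpose is to show that the triangular change of basis is enough by itself.
We form one matrix whose rows are $n$ integrals and $m$ point evaluations. The
orthogonal polynomials make the first group of rows triangular and leave the
Slater determinant. The Newton polynomials make the second group triangular and
leave the Hankel determinant. Even Vandermonde's evaluation is not used, since
$V$ appears as a product of diagonal entries.

Each half of this argument has a precedent. A moment determinant bordered by
derivatives is the intermediate object in the method of Leclerc and Dur\'an. In
\cite[Section 4]{Dur} it is reached through Turnbull's identity and then reduced
by row operations, which correspond to our Newton basis. Kimura and Mazenc
\cite[Section 2.2]{KM} reach a block determinant from the multiple integral
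through a Schur function expansion, and factor it by orthogonality, as we do.
The simplification consists in joining the two elementary halves, so that
Turnbull's identity, the Schur functions and the multiple integral all drop out.
Recently Sun \cite[Lemma 2.5]{Sun} has given a version of the formula in
\cite{Kra} that does not refer to the points $t_i$. It is phrased with
determinants modulo a monic polynomial, which do not depend on the choice of a
monic basis. We have not compared its proof with ours; the two may be close, and
we claim no priority over it. To recover the results of \cite{DX} from such a
version, one must still evaluate an ordinary or confluent Vandermonde
determinant and shift the moments. Here neither is a separate step.

Section 2 contains the statements. Section 3 contains the proofs, together with
a formula for Wronskians with arbitrary gaps that comes from the same matrix. A
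small example is written out in Section 4.

\section{Main results on Slater determinants}

The results of this section are those of \cite[Section 2]{DX}. The first is the
main theorem.

\begin{thm}\label{thm:main}
Let $n,m\in\NN$ and $t_1,\ldots,t_m\in\RR$. Then
\begin{align}
 W_{n,m}(t_1,\ldots,t_m)
 &=B_{n,m}\det\left[q_{i+j+1}(t_1,\ldots,t_{m-1};t_m)\right]_{i,j=0}^{n-1}
   \label{eq:q}\\
 &=B_{n,m}\det\left[r_{i+j}(t_1,\ldots,t_m)\right]_{i,j=0}^{n-1},\label{eq:r}
\end{align}
where
$$
 B_{n,m}:=(-1)^{nm}\prod_{k=n}^{n+m-2}\det M_k .
$$
\end{thm}

Next we allow multiplicities $m_1,\ldots,m_r\in\NN$ with sum $m$. Let
$S_n^{m_1,\ldots,m_r}(t_1,\ldots,t_r)$ be the $m\times m$ determinant with rows
$$
 \left(p_n^{(k)}(t_a),\ldots,p_{n+m-1}^{(k)}(t_a)\right),
 \qquad 1\le a\le r,\quad 0\le k<m_a,
$$
in the lexicographic order of $(a,k)$. Let $z_1,\ldots,z_m$ be the list made of
$m_1$ copies of $t_1$, followed by $m_2$ copies of $t_2$, and so on.

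\begin{thm}\label{thm:mult}
For $n\in\NN$, as polynomials in $t_1,\ldots,t_r$,
\begin{align}
 \frac{S_n^{m_1,\ldots,m_r}(t_1,\ldots,t_r)}{\prod_{b<a}(t_a-t_b)^{m_am_b}}
 &=C\det\left[q_{i+j+m_r}(z_1,\ldots,z_{m-m_r};t_r)\right]_{i,j=0}^{n-1}
   \label{eq:mq}\\
 &=C\det\left[r_{i+j}(z_1,\ldots,z_m)\right]_{i,j=0}^{n-1},\label{eq:mr}
\end{align}
where
$$
 C:=B_{n,m}\prod_{a=1}^r\prod_{k=0}^{m_a-1}k!.
$$
\end{thm}

For $r=1$, \eqref{eq:mq} is Leclerc's identity. In the arXiv version of
\cite[Theorem 2.3]{DX} the product of factorials runs up to $m_a$. This is a
misprint, as the example in Section 4 confirms.

\begin{cor}\label{cor:int}
The quotient in Theorem \ref{thm:mult} equals
$$
 \frac{C}{n!}\int_{\RR^n}V(s_1,\ldots,s_n)^2
 \prod_{j=1}^n\prod_{a=1}^r(s_j-t_a)^{m_a}\;d\mu(s_1)\cdots d\mu(s_n).
$$
If every $m_a$ is even, then $S_n^{m_1,\ldots,m_r}(t_1,\ldots,t_r)\ge0$ on
$\RR^r$, with equality exactly when two of the $t_a$ coincide.
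\end{cor}

\section{Proofs and further results}

\subsection{A lemma}
Our one tool is the usual triangular change of basis.

\begin{lem}\label{lem}
Let $c$ be a linear map from the polynomials to the column space $\RR^N$. For
$0\le j<N$, let $f_j$ have degree $j$ and leading coefficient $a_j$, and let
$g_j$ be monic of degree $j$. Then
$$
 \det\left[c(f_0),\ldots,c(f_{N-1})\right]
 =a_0\cdots a_{N-1}\det\left[c(g_0),\ldots,c(g_{N-1})\right].
$$
\end{lem}

\begin{proof}
Since $f_j-a_jg_j$ is a linear combination of $g_0,\ldots,g_{j-1}$, the first
matrix is the second times a triangular matrix with diagonal
$a_0,\ldots,a_{N-1}$.
\end{proof}

\subsection{Slater determinants}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\RR$, put $N=n+m$, and assign to a polynomial $f(s)$ the column
$$
 c(f):=\left(\int f\,d\mu,\ \ldots,\ \int(s-x)^{n-1}f\,d\mu,\
 f(t_1),\ \ldots,\ f(t_m)\right)^{T}.
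$$

First take the orthogonal polynomials. By \eqref{eq:orth},
\begin{equation}\label{eq:first}
 \left[c(p_0),\ldots,c(p_{N-1})\right]=
 \begin{bmatrix}L_1&0\\ {*}&\left[p_{n+j-1}(t_i)\right]_{i,j=1}^m\end{bmatrix},
\end{equation}
where $L_1$ is lower triangular with diagonal $\det M_0,\ldots,\det M_{n-1}$.

Then take the Newton polynomials
$$
 g_j(s):=(s-t_1)\cdots(s-t_j)\quad(0\le j\le m),\qquad
 g_{m+j}(s):=(s-x)^jg_m(s)\quad(0\le j<n).
$$
Since $g_j(t_i)=0$ for $j\ge i$,
\begin{equation}\label{eq:second}
 \left[c(g_0),\ldots,c(g_{N-1})\right]=
 \begin{bmatrix}{*}&\left[q_{i+j}(t_1,\ldots,t_m;x)\right]_{i,j=0}^{n-1}\\
 L_2&0\end{bmatrix},
\end{equation}
where $L_2$ is lower triangular with diagonal entries
$g_{i-1}(t_i)=\prod_{l<i}(t_i-t_l)$, $1\le i\le m$. Their product is
$V(t_1,\ldots,t_m)$.

By Lemma \ref{lem}, the determinant of \eqref{eq:first} is
$\det M_0\cdots\det M_{N-2}$ times that of \eqref{eq:second}. Exchanging the two
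block columns of \eqref{eq:second} produces the sign $(-1)^{nm}$. After
cancelling $\det L_1>0$ we obtain
\begin{equation}\label{eq:master}
 S_{n,m}(t_1,\ldots,t_m)=B_{n,m}\,V(t_1,\ldots,t_m)
 \det\left[q_{i+j}(t_1,\ldots,t_m;x)\right]_{i,j=0}^{n-1}.
\end{equation}
The choice $x=t_m$ gives \eqref{eq:q}, and the choice $x=0$ gives \eqref{eq:r}.
\end{proof}

The block form \eqref{eq:first} does not depend on the last $m$ entries of $c(f)$
being point values. If we replace them by any linear functionals
$\lambda_1(f),\ldots,\lambda_m(f)$, then \eqref{eq:orth} and Lemma \ref{lem}
still give
\begin{equation}\label{eq:general}
 \det\left[\lambda_i(p_{n+j-1})\right]_{i,j=1}^m
 =(-1)^{nm}B_{n,m}\det\left[c(g_0),\ldots,c(g_{N-1})\right]
\end{equation}
for all monic $g_j$ of degree $j$. This is why repeated points need no limit.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
For $i=m_1+\cdots+m_{a-1}+k+1$ with $0\le k<m_a$, put
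$\lambda_i(f)=f^{(k)}(t_a)$. Define $g_j$ as before, with $z_1,\ldots,z_m$ as the
points. If $j\ge i$, then $(s-t_a)^{k+1}$ divides $g_j$, so $\lambda_i(g_j)=0$.
Moreover,
$$
 g_{i-1}(s)=(s-t_a)^k\prod_{b<a}(s-t_b)^{m_b},\qquad\text{so}\qquad
 \lambda_i(g_{i-1})=k!\prod_{b<a}(t_a-t_b)^{m_b}.
$$
Hence \eqref{eq:second} holds for the points $z_1,\ldots,z_m$, with these numbers
on the diagonal of $L_2$, and \eqref{eq:general} becomes
$$
 S_n^{m_1,\ldots,m_r}(t_1,\ldots,t_r)=C\prod_{b<a}(t_a-t_b)^{m_am_b}\,
 \det\left[q_{i+j}(z_1,\ldots,z_m;x)\right]_{i,j=0}^{n-1}.
$$
Take $x=t_r$ for \eqref{eq:mq} and $x=0$ for \eqref{eq:mr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
We apply Heine's classical computation to \eqref{eq:mr}. Let
$d\nu(s)=\prod_a(s-t_a)^{m_a}d\mu(s)$. Calling the variable of integration $s_i$
in the $i$-th row, we have by multilinearity
$$
 \det\left[\int s^{i+j-2}\,d\nu(s)\right]_{i,j=1}^n
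 =\int_{\RR^n}s_1^0s_2^1\cdots s_n^{n-1}\,V(s_1,\ldots,s_n)\,
   d\nu(s_1)\cdots d\nu(s_n).
$$
Since $V$ is alternating, averaging over all permutations of the variables
replaces the monomial by $V(s_1,\ldots,s_n)/n!$. This proves the formula. If
every $m_a$ is even, then $C>0$ and $d\nu$ is a positive measure with infinite
support, so its moment matrix is positive definite. Thus $S_n^{m_1,\ldots,m_r}$
is the product of a positive function and $\prod_{b<a}(t_a-t_b)^{m_am_b}$.
\end{proof}

\subsection{Further results}
In the proofs of the two theorems, positivity of $d\mu$ served only to ensure
that $\det M_k\ne0$. We may therefore treat the $\mu_k$, the $t_i$ and $x$ as
indeterminates, work over the field of rational functions in them, and read the
integral as the linear functional $s^k\mapsto\mu_k$. Then \eqref{eq:master} is an
identity between polynomials with integer coefficients. It consequently holds for
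every sequence $\mu_k$ in a commutative ring, even if some $\det M_k$ vanish. In
particular, it holds for measures with finite support.

Wronskians in which some orders of differentiation are skipped are considered in
\cite[Section 3.3]{DX}. One gap is treated there, and for $3\times3$ determinants
with two gaps a procedure is described that leads to a sum of determinants.
Identity \eqref{eq:general} gives a single determinant for every pattern of gaps.

\begin{prop}
Let $n,m\in\NN$, and split $\{0,1,\ldots,n+m-1\}$ into two disjoint sets
$\{k_1<\cdots<k_m\}$ and $\{\ell_1<\cdots<\ell_n\}$. Then
$$
 \det\left[p_{n+j-1}^{(k_i)}(x)\right]_{i,j=1}^m
 =B_{n,m}\left(\prod_{i=1}^m(-1)^{k_i-i+1}k_i!\right)
  \det\left[q_{\ell_j+i-1}(x)\right]_{i,j=1}^n .
$$
\end{prop}

\begin{proof}
In \eqref{eq:general} take $\lambda_i(f)=f^{(k_i)}(x)$ and $g_j(s)=(s-x)^j$, and
number the rows and columns of the matrix on the right from $1$. For $i\le n$,
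the entry in row $i$ and column $j+1$ is $q_{j+i-1}(x)$. The only nonzero entry
of row $n+i$ is $k_i!$, in column $k_i+1$. Expansion along the last $m$ rows has
a single term, with sign
$$
 (-1)^{\sum_i(n+i+k_i+1)}=(-1)^{nm}\prod_{i=1}^m(-1)^{k_i-i+1},
$$
and the formula follows.
\end{proof}

\section{An example}

For the Hermite weight $d\mu(s)=e^{-s^2/2}ds/\sqrt{2\pi}$ we have
$\det M_0=\det M_1=1$ and $p_0=1$, $p_1=s$, $p_2=s^2-1$. With $n=1$ and $m=2$,
the whole proof of Theorem \ref{thm:main} is the equality
$$
 \det\left[\begin{array}{c|cc}
  1&0&0\\ \hline 1&t_1&t_1^2-1\\ 1&t_2&t_2^2-1\end{array}\right]
 =\det\left[\begin{array}{cc|c}
  1&-t_1&1+t_1t_2\\ \hline 1&0&0\\ 1&t_2-t_1&0\end{array}\right].
$$
The columns on the left come from $1$, $s$, $s^2-1$, and those on the right from
$1$, $s-t_1$, $(s-t_1)(s-t_2)$. It shows that
$W_{1,2}(t_1,t_2)=1+t_1t_2=r_0(t_1,t_2)$. At a double point,
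$$
 S_1^{2}(t)=p_1(t)p_2'(t)-p_1'(t)p_2(t)=1+t^2=r_0(t,t).
$$
So $C=1$ in this case, as in Theorem \ref{thm:mult}, whereas a product of
factorials running up to $m_1=2$ would give $2$.

\end{document}
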